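# A Short Proof of the Diagrammatic Etingof–Kazhdan Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv proved that the Etingof–Kazhdan twist can be built from directed Jacobi diagrams, and that it makes the algebra of these diagrams a quasitriangular Hopf algebra. His proof rests on a chain of diagrammatic Poincaré–Birkhoff–Witt theorems. We replace the whole chain by one explicit formula, which lets two strands act on one. The twist is then a braid applied to the empty diagram, and the twist equation is a short computation. The same formula also proves Haviv's conjectures on the Drinfel'd element and on the value of the unknot.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Two strands acting on one. 4. The diagrammatic Etingof–Kazhdan twist. 5. The invariant of the unknot.

## 1. Introduction

### 1.1. Quick summary for the expert

The algebra $\vec{\mathcal A}$ of directed Jacobi diagrams behaves like the enveloping algebra $U$ of a generic Manin triple $(\mathfrak g,\mathfrak g_+,\mathfrak g_-)$. The main theorem of [Hav], Theorem 7 there, concerns the element
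$$J=(\phi^{-1}\otimes\phi^{-1})\bigl(\tilde J\,(1_+\otimes1_-\otimes1_+\otimes1_-)\bigr).$$
Here $\tilde J$ is the value of a four-strand braid, and $\phi:U\to M_+\otimes M_-$ is the coproduct followed by projection to the Verma modules. The theorem says that twisting by $J^{-1}$ removes the Drinfel'd associator and leaves a quasitriangular Hopf algebra with $R$-matrix $1+r+\cdots$.

Most of the work in [Hav] goes into inverting $\phi$. We write the inverse down. Let $\pi:\mathfrak g\oplus\mathfrak g\to\mathfrak g$ be the map $(x,y)\mapsto x_-+y_+$, and put
$$z\triangleright a=a'\,\pi(z\cdot a''),\qquad z\in\mathfrak g\oplus\mathfrak g,\quad a\in U,$$
where $\Delta(a)=a'\otimes a''$ and the dot is the right adjoint action. This is an action of $\mathfrak g\oplus\mathfrak g$ on $U$, and $\phi^{-1}$ is "act on $1$". Every property of the action that we need is checked by setting $a=1$.

### 1.2. Paper overview

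**1.2.1. The twist.** Section 2 fixes notation. Sections 3 and 4 contain the whole proof of Haviv's theorem (Theorem 1 below), for his $J$ and for every Drinfel'd associator. The following steps of the original proof are no longer needed:

- the diagrammatic PBW theorem and its directed version [Hav, §§2.3.3, 3.3.3];
- the factorization of $\vec{\mathcal A}$ into incoming and outgoing parts [Hav, §5.1.1];
- the inductive determination of the Verma modules [Hav, §5.1.3];
- the filtration argument for $\phi$ [Hav, §5.1.4];
- the invariance of arbitrary undirected diagrams [Hav, §3.3.2], of which we need only the case of one chord.

Nothing of PBW type is quoted in their place. Apart from formal category theory, the proof quotes braid coherence and Drinfel'd's twisting formulas. Both are stated in Section 2.3, and neither involves a Manin triple.

**1.2.2. The unknot.** Section 5 is an application, and Theorem 1 does not depend on it. There we prove Conjectures 2 and 3 of [Hav]. Haviv had verified them after evaluation in semisimple Lie algebras, using the comparison with the Drinfel'd–Jimbo quantum groups. We know of no earlier proof in general.

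### 1.3. Related work

The twist is due to Etingof and Kazhdan [EK1, §§2–3]. So are two ingredients that we keep: the six-strand braid identity, and the observation that the associator fixes $1_\pm\otimes1_\pm\otimes1_\pm$. They invert $\phi$ by the classical PBW theorem, which is the step that has to be rebuilt for diagrams.

Other quantizations were found by Enriquez [Enr], Tamarkin [Tam], Ševera [Šev], and Pulmann and Ševera [PŠ]. The shortest known to us are the last two. They bypass the quantization of the double, so $J$ and its $R$-matrix would still have to be recovered from them. Moreover, [Šev] takes as given that $U(\mathfrak g_+)$ is a module over the double, which is the identification of a Verma module that we avoid.

The formula for $\triangleright$ is an enveloping algebra form of familiar vector fields, of the kind used for dressing transformations [STS]. Normal ordering for a sum of two Lie subalgebras was treated over any commutative ring, where PBW may fail, by Duchamp, Tollu, Luque and Nguyen Dinh [DTLN]. Our contribution is the proof in Section 3 and its use to carry out the entire construction inside $U$.

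Section 5 borrows two further ideas of Etingof and Kazhdan. One is the polarization of the $R$-matrix [EK1, §4]. The other is to compute the square of the antipode from the Casimir element acting on Verma modules [EK3, Propositions A2–A3]. The square of the antipode determines the Drinfel'd element only up to a central factor.

## 2. Preliminaries

**Section summary:** We recall directed Jacobi diagrams and explain how to compute with their legs as with elements of a Lie algebra. We then state the facts about associators that we quote.

### 2.1. Directed Jacobi diagrams

Fix a field of characteristic zero. A *directed Jacobi diagram* on $n$ strands is a finite uni-trivalent graph with directed arcs and cyclically oriented trivalent vertices, whose univalent vertices lie on $n$ oriented intervals. Its degree is half its number of vertices. The space $\vec{\mathcal A}^{\boxtimes n}$ is the graded completion of the span of these diagrams modulo two kinds of relations.

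- A diagram with a trivalent sink or source is zero (NS).
- Take an undirected AS, IHX or STU relation. Fix the directions of the arcs that leave the picture, and sum over both directions of the inner arc, if there is one.

Once sinks and sources are dropped, this is the list of [Hav, §3.2.1]. For example, IHX leaves three terms when one or three of its outer arcs point inward. It leaves five terms, the cocycle identity, when two do.

### 2.2. Legs as elements

Consider the linear symmetric monoidal category with objects $\mathfrak g^{\otimes m}$, $m\ge0$, defined as follows. Morphisms $\mathfrak g^{\otimes m}\to\mathfrak g^{\otimes n}$ are spanned by directed graphs as above, with $m$ inputs and $n$ outputs as univalent vertices, modulo NS, AS and IHX. Composition is gluing, and gives zero if directions clash. No arc may join two inputs, so gluing never creates a circle without vertices.

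Adjoin direct sums and quotients formally, by passing to linear presheaves with the tensor product of [Day]. Both $\otimes$ and $\operatorname{Hom}(\mathbf 1,-)$ preserve these sums and quotients.

The two directed arcs from an input to an output are complementary projections $x\mapsto x_\pm$, with images $\mathfrak g_\pm$. We take $x_+$ to be the one pointing to the output. The bracket is the Y-shaped graph, summed over all directions. The element $r$ is a single arc joining two outputs and pointing to the first. The relations give:

- **(M1)** $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ is a Lie algebra (AS, IHX), and $\mathfrak g_\pm$ are subalgebras (NS).
- **(M2)** $r\in\mathfrak g_+\otimes\mathfrak g_-$, and $t=r+r^{2,1}$ is $\mathfrak g$-invariant.

Invariance is an AS relation: bracketing with the two ends of an undirected chord gives the same Y with opposite orientations.

Let $U$ be the tensor algebra of $\mathfrak g$ modulo $xy-yx=[x,y]$. This relation is STU, so $\operatorname{Hom}(\mathbf 1,U^{\otimes n})$, completed by degree, is $\vec{\mathcal A}^{\boxtimes n}$. The usual Hopf operations $\mu,\Delta,\epsilon,S$ of $U$ are the concatenation, doubling, deletion and signed reversal of strands.

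We use element notation. A formula that is linear in each of its variables is an equality of morphisms with those variables as inputs. Infinite sums are formal series in $r$. They converge on diagrams because $r$ has degree one and the bracket preserves degree. Only (M1) and (M2) are used from now on.

### 2.3. Associators and twists

For $X\in U^{\otimes n}$ and disjoint sets of strands $I_1,\dots,I_n$, we obtain $X^{I_1,\dots,I_n}$ by spreading the $k$th factor over $I_k$ with the iterated coproduct. Thus $X^{12,3}=(\Delta\otimes\mathrm{id})(X)$. We call $X$ *non-degenerate* if deleting any one strand gives $1$.

By (M2), a series in the chords $t^{i,j}$ with $i,j\in I$ commutes with everything spread over $I$. In particular, the chords satisfy the 4T relations.

Put $R_0=e^{t/2}$. Fix a *Drinfel'd associator* $\Phi$ [Dr2]. This is a non-degenerate series in horizontal chords on three strands which satisfies the pentagon and the two hexagons
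$$R_0^{1,23}\,\Phi^{1,2,3}=(\Phi^{2,3,1})^{-1}R_0^{1,3}\,\Phi^{2,1,3}R_0^{1,2},\tag{2.1}$$
$$R_0^{12,3}\,(\Phi^{1,2,3})^{-1}=\Phi^{3,1,2}R_0^{1,3}\,(\Phi^{1,3,2})^{-1}R_0^{2,3}.\tag{2.2}$$
Non-degeneracy forces $\Phi=1+(\text{degree}\ge2)$. The data $(\Delta,\epsilon,\Phi,R_0)$ form the quasitriangular quasi-bialgebra $\vec{\mathcal A}_{\rm KZ}$. We quote two standard facts.

**Coherence** [JS], [BN]. Consider a sequence of moves on parenthesized words in distinct labels. Give a reassociation of subwords $(W_1W_2)W_3\to W_1(W_2W_3)$ the value $\Phi^{W_1,W_2,W_3}$, and its inverse the inverse value. Give a positive crossing $W_1W_2\to W_2W_1$ the value $R_0^{W_1,W_2}$. Then the product of the values, taken from right to left, depends only on the first word, the last word and the underlying braid.

**Twisting** [Dr1]. If $J\in U^{\otimes2}$ is invertible and non-degenerate, then
$$\Delta_J=J^{-1}\Delta(\cdot)J,\qquad \Phi_J=(J^{1,23}J^{2,3})^{-1}\,\Phi\,J^{12,3}J^{1,2},\qquad R=(J^{2,1})^{-1}R_0J\tag{2.3}$$
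again define a quasitriangular quasi-bialgebra, called the twist by $J^{-1}$. This is checked by substitution, so it holds in any symmetric monoidal category.

The braid $(13)(24)\to(12)(34)$ with one positive crossing has the value
$$\tilde J=(\Phi^{1,2,34})^{-1}\,\Phi^{2,3,4}\,R_0^{2,3}\,(\Phi^{3,2,4})^{-1}\,\Phi^{1,3,24}.\tag{2.4}$$
This is the element $\tilde J$ of [Hav, §5.2].

Finally, the *Verma modules* are $M_\pm=U/U\mathfrak g_\pm$, with projections $p_\pm$ and generators $1_\pm$. The map $\phi:U\to M_+\otimes M_-$ is $\phi(a)=\Delta(a)(1_+\otimes1_-)$.

## 3. Two strands acting on one

**Section summary:** We define an action of $U\otimes U$ on $U$ and deduce that $\phi$ is invertible. Only (M1) is used.

### 3.1. Definition of the action

Let $\mathfrak e=\mathfrak g\oplus\mathfrak g$. It is the direct sum of two subalgebras: the diagonal, which we identify with $\mathfrak g$, and
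$$\mathfrak k=(\mathfrak g_+,0)\oplus(0,\mathfrak g_-).$$
The projection $\pi:\mathfrak e\to\mathfrak g$ along $\mathfrak k$ is $\pi(x,y)=x_-+y_+$. The rule $z\cdot y=[z,y]$, for $z\in\mathfrak e$ and $y\in\mathfrak g$, makes $\mathfrak e$ a right $U$-module.

**Definition 3.1.** For $z\in\mathfrak e$ and $a\in U$, with $\Delta(a)=a'\otimes a''$, set
$$z\triangleright a=a'\,\pi(z\cdot a'').$$

This is a composite of maps already defined on $U$, so there are no relations to check. Since $\Delta(ya)=ya'\otimes a''+a'\otimes ya''$ for $y\in\mathfrak g$, we have
$$z\triangleright1=\pi(z),\qquad z\triangleright(ya)=y\,(z\triangleright a)+[z,y]\triangleright a.\tag{3.1}$$
The second identity says that $\triangleright:\mathfrak e\otimes U\to U$ is a $\mathfrak g$-map. Here and below, $\mathfrak g$ acts on $\mathfrak e$ by the bracket and on $U$ by left multiplication.

### 3.2. Properties of the action

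**Lemma 3.2.** *For any $\mathfrak g$-modules $V,V'$, a $\mathfrak g$-map $f:V\otimes U\to V'$ is determined by the values $f(v,1)$.*

*Proof.* Use $f(v,ya)=y\,f(v,a)-f(yv,a)$ and induction on the length of $a$. ∎

**Proposition 3.3.** *For $y\in\mathfrak g$, $z,w\in\mathfrak e$ and $a\in U$:*

(a) $y\triangleright a=ya$;

(b) $z\triangleright(w\triangleright a)-w\triangleright(z\triangleright a)=[z,w]\triangleright a$;

(c) $\Delta(z\triangleright a)=(z\triangleright a')\otimes a''+a'\otimes(z\triangleright a'')$, *and* $\epsilon(z\triangleright a)=0$;

(d) $\phi(z\triangleright a)=z\,\phi(a)$.

*Proof.* Both sides of each identity are composites of $\mathfrak g$-maps. By Lemma 3.2 we may take $a=1$.

Then (a) says that $\pi(y)=y$, and (c) says that $\pi(z)$ is primitive. Identity (d) holds because $z-\pi(z)\in\mathfrak k$ kills $1_+\otimes1_-$.

Identity (b) is bilinear and antisymmetric in $z,w$. If $w\in\mathfrak g$, it is (3.1), by (a). By antisymmetry it also holds if $z\in\mathfrak g$. If $z,w\in\mathfrak k$, then $[z,w]\in\mathfrak k$ too, and all three terms vanish at $a=1$. ∎

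By (b), the two summands of $\mathfrak e$ give commuting actions of $\mathfrak g$ on $U$. So $U\otimes U$ acts on $U$. We write $\langle X\rangle=X\triangleright1$.

**Corollary 3.4.** *The map $\phi$ is invertible, and $\phi^{-1}\bigl(X(1_+\otimes1_-)\bigr)=\langle X\rangle$.*

*Proof.* Since $\mathfrak k\triangleright1=0$, the map $X\mapsto\langle X\rangle$ descends to $(U\otimes U)/(U\otimes U)\mathfrak k=M_+\otimes M_-$. By (a), $\langle\Delta(a)\rangle=a$. By (d), $\phi\langle X\rangle=X(1_+\otimes1_-)$. ∎

*Remark 3.5.* In pictures, a new leg $z$ slides along the strand and brackets with any subset of the legs it passes. It then lands at the right end through $\pi$. Thus $\phi^{-1}$ has integer coefficients. Geometrically, $\triangleright$ is the infinitesimal action of $G\times G$ on $G$ coming from the local identification $G\cong G/G_+\times G/G_-$.

## 4. The diagrammatic Etingof–Kazhdan twist

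**Section summary:** We prove the main theorem by applying one braid identity to the empty diagram.

### 4.1. Three rules

Let $U^{\otimes2n}$ act on $U^{\otimes n}$, with strands $2i-1$ and $2i$ acting on strand $i$. Again put $\langle X\rangle=X\triangleright1$, so that $\langle XY\rangle=X\triangleright\langle Y\rangle$. By Corollary 3.4, Haviv's twist is
$$J=\langle\tilde J\rangle.$$
We have the following rules.

- **(E1)** $\langle\Delta^{\otimes n}(D)\,X\rangle=D\,\langle X\rangle$ for $D\in U^{\otimes n}$.
- **(E2)** Doubling or deleting the pair of strands $2i-1,2i$ of $X$ doubles or deletes strand $i$ of $\langle X\rangle$. In particular, $\langle\tilde J^{13,24,5,6}\rangle=J^{12,3}$ and $\langle\tilde J^{1,2,35,46}\rangle=J^{1,23}$.
- **(E3)** $\langle X\,t^{i,j}\rangle=0$ if $i\ne j$ have the same parity.

The first two are Proposition 3.3(a) and (c). For the third, each of the two terms of $t=r+r^{2,1}$ has one end in $\mathfrak g_+$ and one in $\mathfrak g_-$. The first end kills $1$ when it lies on an odd strand, and the second does when it lies on an even strand.

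### 4.2. The main theorem

**Theorem 1** ([Hav, Theorem 7]). *The element $J$ is invertible and non-degenerate, and*
$$\Phi\,J^{12,3}J^{1,2}=J^{1,23}J^{2,3}.\tag{4.1}$$
*Twisting $\vec{\mathcal A}_{\rm KZ}$ by $J^{-1}$ gives a quasitriangular Hopf algebra $\vec{\mathcal A}_{\rm EK}$, whose $R$-matrix is*
$$R=1+r+(\text{degree}\ge2).$$

*Proof.* **The twist equation.** Coherence gives
$$\Phi^{12,34,56}\;\tilde J^{1,2,3,4}\;\tilde J^{13,24,5,6}=\tilde J^{3,4,5,6}\;\tilde J^{1,2,35,46}\;\Phi^{1,3,5}\,\Phi^{2,4,6}.\tag{4.2}$$
Indeed, both sides lead from $((13)5)((24)6)$ to $(12)((34)(56))$. Their braids are $\sigma_3$ followed by the commuting generators $\sigma_2$ and $\sigma_4$, in the two possible orders.

Apply $\langle\ \rangle$ to (4.2). By (E1), the first factor on the left comes out as $\Phi$. By (E3), the last two factors on the right disappear. Next,
$$\begin{aligned}\langle\tilde J^{1,2,3,4}\,\tilde J^{13,24,5,6}\rangle&=\tilde J^{1,2,3,4}\triangleright J^{12,3}&&\text{by (E2)}\\&=\langle\tilde J^{1,2,3,4}\,J^{1234,56}\rangle&&\text{by (E1)}\\&=\langle J^{1234,56}\,\tilde J^{1,2,3,4}\rangle&&\text{by invariance of }t\\&=J^{12,3}J^{1,2}&&\text{by (E1).}\end{aligned}$$
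The same four steps, with $J^{12,3456}$ in the middle, give $\langle\tilde J^{3,4,5,6}\tilde J^{1,2,35,46}\rangle=J^{1,23}J^{2,3}$. This proves (4.1).

**Low degrees.** Deleting strands $1,2$ or strands $3,4$ in (2.4) gives $1$, so $J$ is non-degenerate by (E2). Also $\tilde J=1+\frac12t^{2,3}+\cdots$. Since $\pi(0,x)=x_+$ and $\pi(x,0)=x_-$, the element $\langle t^{2,3}\rangle$ is the component of $t$ in $\mathfrak g_+\otimes\mathfrak g_-$, which is $r$. Hence $J=1+\frac12r+\cdots$ is invertible.

We may therefore twist. By (4.1), $\Phi_J=1$, so (2.3) is a quasitriangular bialgebra. The degree one part of $R$ is $\frac12(-r^{2,1}+t+r)=r$.

**The antipode.** Put $Q=\mu(S\otimes\mathrm{id})(J)=1+\cdots$, and write $\Delta_J(a)=a_{(1)}\otimes a_{(2)}$. Applying $\mu(S\otimes\mathrm{id})$ to $J\Delta_J(a)=\Delta(a)J$ gives $S(a_{(1)})\,Q\,a_{(2)}=\epsilon(a)Q$. So
$$S_J(a)=Q^{-1}S(a)\,Q\tag{4.3}$$
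is a left convolution inverse of the identity. Applying $\mu(\mathrm{id}\otimes S)$ to $\Delta_J(a)J^{-1}=J^{-1}\Delta(a)$ gives a right inverse in the same way. The two agree because $\Delta_J$ is coassociative. Thus $S_J$ is an antipode. ∎

*Remark 4.1.* Haviv concludes from this theorem that the framed link invariant $\mathbf Z_{\rm EK}$ of $\vec{\mathcal A}_{\rm EK}$ is the Kontsevich integral summed over all directions of its arcs. That deduction is the general invariance of link invariants under twisting [Hav, §4.4.4]. It applies unchanged, and we neither reprove nor use it.

## 5. The invariant of the unknot

**Section summary:** We compute the Drinfel'd element of $\vec{\mathcal A}_{\rm EK}$ from its action on $1_+$ and $1_-$. The formula for the unknot follows.

### 5.1. Polarization of the $R$-matrix

**Proposition 5.1.** *We have $R(1_+\otimes1)=1_+\otimes1$ in $M_+\otimes U$, and $R(1\otimes1_-)=1\otimes1_-$ in $U\otimes M_-$.*

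*Proof.* The counit descends to $M_\pm$. Applying it to one factor of $\phi(a)$ leaves $p_+(a)$ or $p_-(a)$.

Put $\xi=1_+\otimes1_+\otimes1_-$. Deleting the second or the fourth strand in (2.4), and relabeling, gives
$$(p_+\otimes\phi)(J)=\Phi^{1,2,3}\xi,\qquad(p_+\otimes\phi)(J^{2,1})=(\Phi^{2,3,1})^{-1}R_0^{1,3}\,\Phi^{2,1,3}\xi.$$
Since $t^{1,2}\xi=0$, the hexagon (2.1) says that $R_0^{1,23}$ carries the first vector to the second. As $\phi$ is invertible, $R_0J(1_+\otimes1)=J^{2,1}(1_+\otimes1)$. This is the first claim.

Now put $\eta=1_+\otimes1_-\otimes1_-$. Deleting the third or the first strand gives
$$(\phi\otimes p_-)(J)=(\Phi^{1,2,3})^{-1}\eta,\qquad(\phi\otimes p_-)(J^{2,1})=\Phi^{3,1,2}R_0^{1,3}(\Phi^{1,3,2})^{-1}\eta.$$
The second claim follows in the same way from (2.2) and $t^{2,3}\eta=0$. ∎

### 5.2. The Drinfel'd element

Write $R=\alpha\otimes\beta$, with summation understood. The *Drinfel'd element* is $u=S_J(\beta)\alpha$. In any quasitriangular Hopf algebra, $u$ is invertible and
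$$(S_J\otimes S_J)(R)=R,\qquad\Delta_J(u)=(R^{2,1}R)^{-1}(u\otimes u).\tag{5.1}$$
See [Dr3] or [Kas, Chapter VIII]. The proofs are multilinear computations from the axioms, so they apply here. Put
$$C=\mu(t),\qquad v=e^{-C/2},\qquad\varrho=\tfrac12\bigl(\mu(r)-\mu(r^{2,1})\bigr).$$
The element $C$ is central by (M2). By STU, $\varrho\in\mathfrak g$ is half the tadpole, that is, a directed loop joined to the strand by one undirected arc.

The invariant $\mathbf Z_{\rm EK}$ is defined with $v$ as its ribbon element. By definition, the two presentations of the unknot by one cup and one cap have the values $\operatorname{Tr}(uv^{-1})$ and $\operatorname{Tr}(u^{-1}v)$, where $\operatorname{Tr}$ closes the strand into a circle.

**Theorem 2** ([Hav, Conjectures 2 and 3]). *For every Drinfel'd associator,*
$$u=e^{\varrho}v=\exp\bigl(-\mu(r^{2,1})\bigr),\qquad\mathbf Z_{\rm EK}(\text{unknot})=\operatorname{Tr}(e^{\pm\varrho}).$$

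*Proof.* Put $g=uv^{-1}$. It suffices to show that $g=e^\varrho$.

**The action of $g$ on $1_\pm$.** We have $\Delta(v)=e^{-t}(v\otimes v)$ and $R^{2,1}R=J^{-1}e^tJ$. So $v$ satisfies the same coproduct formula as $u$ in (5.1). Therefore $\Delta_J(g)=g\otimes g$, that is,
$$\Delta(g)J=J(g\otimes g).\tag{5.2}$$
It follows that $S_J(g)=g^{-1}$. By (4.3), $S_J(v)=v$, and hence $S_J(u)=g^{-1}v$.

On the other hand, (5.1) gives $S_J(u)=S_J^{-1}(\alpha)\beta$. Proposition 5.1 now shows that $u1_+=1_+$ and $S_J(u)1_-=1_-$. Thus $g1_+=v^{-1}1_+$ and $g1_-=v1_-$. In terms of the central element $K=\frac12(C\otimes1-1\otimes C)$, this says that
$$(g\otimes g)(1_+\otimes1_-)=e^K(1_+\otimes1_-).\tag{5.3}$$

**The action of $K$.** The difference
$$K-\Delta(\varrho)=\mu(r^{2,1})\otimes1-1\otimes\mu(r)$$
lies in $(U\otimes U)\mathfrak k$, so $\langle K\rangle=\varrho$. Since $K$ is central,
$$K\triangleright a=\langle K\Delta(a)\rangle=\langle\Delta(a)K\rangle=a\varrho.\tag{5.4}$$
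In particular, right multiplication by $\varrho$ commutes with the action $\triangleright$.

Let $\varrho_n$ be the sum of the copies of $\varrho$ on $n$ strands. If $X\in U^{\otimes2n}$ commutes with $\varrho_{2n}$, then
$$\varrho_n\langle X\rangle=\langle X\varrho_{2n}\rangle=X\triangleright\varrho_n=\langle X\rangle\varrho_n.$$
Apply this first to $X=\tilde J$ and then to $X=J$. We find that the invertible element $j=\langle J\rangle\in U$ commutes with $\varrho$.

**Conclusion.** By (E1), (5.2), (5.3) and (5.4),
$$gj=\langle\Delta(g)J\rangle=\langle J(g\otimes g)\rangle=\langle Je^K\rangle=e^K\triangleright j=je^\varrho=e^\varrho j.$$
Cancelling $j$ gives $g=e^\varrho$. ∎

*Remark 5.2.* Evaluating Theorem 2 in a complex semisimple Lie algebra gives [Hav, Theorem 9], without using the Drinfel'd–Jimbo quantum groups.
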